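# Universal Bounds on Custodial Symmetry Violation from Arbitrary Scalar Multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** New scalars can shift the $\rho$ parameter through vacuum expectation values (VEVs) or through mass splittings in loops. We bound each effect for any number of multiplets, with any isospins, hypercharges and mixings, using tree-level unitarity of the quartic couplings. At tree level, $\rho>1$ requires a singly charged scalar below about $0.70\ {\rm TeV}/\sqrt{\rho-1}$, and $\rho<1$ requires a doubly charged one below about $0.50\ {\rm TeV}/\sqrt{1-\rho}$. Both coefficients are optimal. An inert sector with quartic portals and lightest mass $m$ obeys $|\Delta\rho|\le v^2/3m^2$ at one loop, up to an explicit correction, and the coefficient is attained within about 3%. A weaker bound covers trilinear portals. A shift of the size reported by CDF needs a new scalar below 20.5 TeV if it comes from VEVs, and below about 4 TeV if it comes from quartic portals.

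## 1 Introduction

The CDF value $m_W=80433.5\pm9.4$ MeV [1] exceeds the Standard Model (SM) prediction by about 76 MeV. The later CMS measurement [2] agrees with the SM, and a recent global fit gives $T=0.02\pm0.05$ at $U=0$ [3]. For any present or future deviation, one would like to know how heavy the responsible particles can be.

The most direct measure of custodial symmetry violation is
$$
\rho=\frac{m_W^2}{m_Z^2\cos^2\theta_W},\qquad \Delta\rho\equiv\rho-1=\alpha T. \tag{1.1}
$$
Song, Wan and Yu [4] compared the two ways in which scalars change $\rho$: mass splitting in a $\mathbb Z_2$-odd multiplet (**Case A**) and an additional VEV (**Case B**). They fitted selected multiplets and found upper mass limits of 1.7, 2.8 and 2.9 TeV for three inert ones.

Wu, Huang and Geng extended such fits to larger multiplets [5]. Jurčiukonis and Lavoura bounded the splitting of a single multiplet by unitarity and stability [6]. The loop formulae are known for one multiplet [7], for many doublets and singlets [8], and for large multiplets with internal mixing [9].

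In Case B, Di Luzio, Gröber and Paradisi estimated a limit of about 100 TeV for the real triplet [10]. Unitarity in that model was studied in Ref. [11]. For general representations, sum rules constrain the couplings and masses of charged scalars [12], and neutral scalars alone are known to force $\rho=1$ [13]. A question of the same kind was addressed for the custodially symmetric operator $\mathcal O_H$ with the S-matrix bootstrap [14].

The mass limits that these works extract from $\Delta\rho$ depend on the chosen field content, and might be evaded by adding multiplets or letting them mix. We derive limits that do not depend on the field content, and we construct models that reach the main ones. To our knowledge these bounds are new.

Sec. 2 sets out the assumptions and the group-theoretic identities that serve both cases. Sec. 3 states and proves the bounds. Sec. 4 adds $S$ and $U$ and gives the numerical consequences, and Sec. 5 concludes.

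## 2 Scalar sectors, custodial symmetry and unitarity

We use real, canonically normalized scalar fields. The potential is any gauge-invariant polynomial of degree at most four, with quartic part $\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l/24$. We take $Q=t_3+y$ and $v=246.22$ GeV. For matrices, $\|K\|^2={\rm Tr}\,K^\dagger K$, and $K\succeq0$ means positive semidefinite.

Two-scalar $s$-wave states correspond to symmetric matrices $K$. Define $\lambda(K)_{ij}=\lambda_{ijkl}K_{kl}$. At high energy, and without gauge interactions, the $s$-wave matrix is $a_0=-\lambda/32\pi$. The usual unitarity criterion [15], in the form $|{\rm Re}\,a_0|\le1/2$, is
$$
\|\lambda(K)\|\le16\pi\|K\|\quad\text{for all }K. \tag{2.1}
$$
We assume (2.1) throughout. For one doublet with quartic term $\lambda_H(H^\dagger H)^2$, the eigenvalue of $\lambda$ is $12\lambda_H$ on the identity and $4\lambda_H$ on traceless matrices. Hence $\lambda_H\le4\pi/3$.

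Let $X_k=-2it_k$ be the real antisymmetric $SU(2)_L$ generators, so that $X_k^2=-1$ on a doublet. Let $w$ be an electrically neutral vector in any real representation, with any invariant inner product. Split it into parts $w_{jy}$ of isospin $j$ and hypercharge $\pm y$, where $0\le y\le j$. Put $a=j(j+1)-y^2\ge j$. Then
$$
|X_1w|^2=|X_2w|^2=\sum 2a\,|w_{jy}|^2,\qquad |X_3w|^2=\sum4y^2|w_{jy}|^2 . \tag{2.2}
$$
Custodial symmetry violation is measured by
$$
R(w)=|X_1w|^2-|X_3w|^2=\sum(2a-4y^2)|w_{jy}|^2. \tag{2.3}
$$

Now take $X=\sin\theta\,X_1+\cos\theta\,X_3$ and sort $X^2w$ by electric charge:
$$
X^2w=(\text{neutral})+\sin2\theta\;u_1+\sin^2\theta\;u_2 . \tag{2.4}
$$
Here $u_1=\frac12\{X_1,X_3\}w$ is singly charged and $u_2=\frac12(X_1^2-X_2^2)w$ is doubly charged. They satisfy
$$
\begin{aligned}
|u_1|^2&=R(w)+\sigma_1, &\sigma_1&=\sum4y^2(2a-1)|w_{jy}|^2\ge0,\\
|u_2|^2&=-2R(w)+\sigma_2, &\sigma_2&=\sum2(a^2-y^2)|w_{jy}|^2\ge0,\\
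X_2w\cdot u_1&=R(w), & X_1w\cdot u_1&=0 .
\end{aligned}\tag{2.5}
$$

To check these, take a unit state with $t_3=l=\pm y$. On it,
$$
u_1=-[(2l+1)t_++(2l-1)t_-]\,|l\rangle,\qquad u_2=-(t_+^2+t_-^2)|l\rangle .
$$
The squared norms of $t_\pm|l\rangle$ and $t_\pm^2|l\rangle$ are $a\mp l$ and $(a\mp l)(a\mp3l-2)$. This gives
$$
|u_1|^2=(8y^2+2)a-8y^2,\qquad |u_2|^2=2a^2-4a+6y^2 .
$$
The overlap of $u_1$ with $X_2|l\rangle=-(t_+-t_-)|l\rangle$ is $2a-4y^2$. Its overlap with $X_1|l\rangle$ is imaginary, so the total vanishes for real $w$. Parts with different isospin or hypercharge do not interfere, and (2.5) follows.

Thus positive $R$ forces a singly charged part of $X^2w$, and negative $R$ forces a doubly charged part.

## 3 General scalar multiplet extensions

### 3.1 Case A: any number of multiplets with $\mathbb Z_2$ symmetry

Write the SM doublet as $h\in\mathbb R^4$, with VEV $ve_4$, and put $e_k=X_ke_4$. For $N$ real $\mathbb Z_2$-odd fields $\phi$, the general potential is
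$$
V=\frac{\lambda_H}{4}(|h|^2-v^2)^2+\frac12\phi^TM^2(h)\phi+\frac1{24}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l ,
$$
$$
M^2(h)=M_0^2+\mu(h)+\tfrac12\Lambda(hh^T). \tag{3.1}
$$
The linear map $\mu$ contains the trilinear portals. The map $\Lambda$ contains the quartic portals. It is a block of $\lambda$, so $\|\Lambda(K)\|\le16\pi\|K\|$.

Let $m^2>0$ be the smallest eigenvalue of $M^2\equiv M^2(ve_4)$. With $\lambda_H\simeq0.129$, define
$$
r=\frac{v^2}{3m^2},\qquad \eta=\frac{4\sqrt3\,\pi v^2}{m^2}\simeq\Big(\frac{1.15\ {\rm TeV}}{m}\Big)^2,\qquad \zeta=1-\frac{3\lambda_H}{4\pi}\simeq0.97 .
$$
We call the sector *tachyon-free* if $M^2(h)\succeq0$ for all $h$. This is an extra condition, which vacuum stability does not imply.

**Result A.** The one-loop contribution of the fields $\phi$ to $\Delta\rho$ has the following properties.

1. Suppose $\mu=0$. Then $|\Delta\rho|\le2r$ for every $m$. If no portal contains the hypercharged bilinear $HH$, then $0\le\Delta\rho\le r$ for every $m$. For arbitrary quartic portals and $\eta\le1/5$,
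$$
-(1+3\eta)\,r\le\Delta\rho\le(1+\eta)\,r. \tag{3.2}
$$
For a tachyon-free sector, the lower limit in (3.2) is halved.

2. For every $m$ there are stable, tachyon-free sectors with $\mu=0$ that obey (2.1) and have $\Delta\rho$ arbitrarily close to $\zeta r$, or to $-\zeta r/2$.

3. For a tachyon-free sector with any $\mu$ and any $m$,
$$
-2\kappa r\le\Delta\rho\le4\kappa r,\qquad \kappa=1+2/\sqrt3 . \tag{3.3}
$$
If one assumes only that the vacuum is a global minimum of $V$, then (3.3) holds with $\kappa$ multiplied by $(1+\sqrt N/8)^2$.

**The propagator in place of a VEV.** Let $G=(x+M^2)^{-1}$, where $x=p^2$ is the squared Euclidean momentum. In a constant background $gW_\mu t_k$, the one-loop potential is $\frac12\int_p{\rm Tr}\ln[(p+gWt_k)^2+M^2]$. Its quadratic term in $d$ dimensions is
$$
\frac{g^2W^2}{2}\int_p{\rm Tr}\Big[Gt_k^2-\frac{2p^2}{d}Gt_kGt_k\Big]=\frac{g^2W^2}{2d}\int_p p^2\,\|[t_k,G]\|^2 ,
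$$
where we used $\int_pG=\frac2d\int_pp^2G^2$. The right side is finite at $d=4$. Comparing with the tree-level term $g^2v^2W^2/8$ for $k=1$ and $k=3$ gives
$$
\Delta\rho=\frac1{64\pi^2v^2}\int_0^\infty dx\,x^2\,R(G). \tag{3.4}
$$
Here $G$ is a neutral vector in the representation on symmetric matrices, where the generators act by commutators. For one multiplet, (3.4) is the familiar formula of Refs. [5, 7]. In this form the identities of Sec. 2 apply to it.

**Quartic portals.** For a positive matrix $A$, put $G_A=(x+A)^{-1}$ and define
$$
\langle K,K'\rangle_A=\frac1{64\pi^2v^2}\int_0^\infty dx\,x^2\,{\rm Tr}\,(G_A^2KG_A^2K'). \tag{3.5}
$$
Introducing a Feynman parameter in the eigenbasis of $A$ gives
$$
|K|_A^2=\frac1{32\pi^2v^2}\int_0^1dz\,z(1-z)\;K\cdot\big[zA\otimes1+(1-z)\,1\otimes A\big]^{-1}K . \tag{3.6}
$$
Matrix inversion reverses order, so $|K|_A^2$ decreases when $A$ increases. (It is one of the monotone metrics of Petz [16].) It is also homogeneous of degree $-1$ in $A$. In particular,
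$$
|K|_A^2\le\frac{\|K\|^2}{192\pi^2v^2m^2}\qquad\text{if }A\succeq m^2 . \tag{3.7}
$$

The Higgs bilinear splits into a singlet, a real triplet and a complex triplet:
$$
e_4e_4^T=\tfrac14\mathbb 1+\tfrac14{\rm diag}(-1,-1,1,1)+\tfrac12{\rm diag}(0,0,-1,1).
$$
Let $D_0,D_\Sigma,D_\Delta$ be the images of these three terms under $\frac12v^2\Lambda$. They have $(j,y)=(0,0),(1,0),(1,1)$, so they are orthogonal in every invariant inner product. Unitarity gives
$$
\|D_0\|\le4\pi v^2,\qquad\|D_\Sigma\|\le4\pi v^2,\qquad\|D_\Delta\|\le4\sqrt2\,\pi v^2. \tag{3.8}
$$
For a single multiplet, the first two bounds follow from conditions in Ref. [6]. The sum over states that enters (3.7) is the same sum that unitarity bounds in (3.8). This is why the field content drops out.

For $\mu=0$ we have $M^2=\bar M^2+D$. Here $\bar M^2=M_0^2+D_0$ is gauge invariant, and $D=D_\Sigma+D_\Delta$ obeys $\|D\|\le\eta m^2$. Since $[X_k,G]=-G[X_k,D]G$, Eq. (3.4) becomes
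$$
\Delta\rho=\big|[X_1,D]\big|^2_{M^2}-\big|[X_3,D]\big|^2_{M^2}. \tag{3.9}
$$
By (2.2), in any invariant inner product,
$$
\big|[X_1,D]\big|^2=4|D_\Sigma|^2+2|D_\Delta|^2,\qquad\big|[X_3,D]\big|^2=4|D_\Delta|^2. \tag{3.10}
$$
Apply (3.7), and then (3.10) with the norm $\|\cdot\|$. By (3.8), each term in (3.9) lies between $0$ and $2r$. If $D_\Delta=0$, the second term vanishes and the first is at most $r$. This proves the first two claims of part 1.

To obtain (3.2), note that $\bar M^2$ is the group average of $M^2$, so $\bar M^2\succeq m^2$. With $q=1+\eta$, it follows that $M^2\preceq q\bar M^2$ and $\bar M^2\preceq qM^2$. The forms $|\cdot|^2_{M^2}$ and $|\cdot|^2_{\bar M^2}$ therefore agree within a factor $q$, and the second is invariant. Define
$$
b_0=\frac{4|D_0|^2_{\bar M^2}}r,\qquad b_\Sigma=\frac{4|D_\Sigma|^2_{\bar M^2}}r,\qquad b_\Delta=\frac{2|D_\Delta|^2_{\bar M^2}}r .
$$
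All three lie in $[0,1]$, by (3.7) and (3.8). Eqs. (3.9) and (3.10) now give
$$
\frac{b_\Sigma}{q}-\Big(2q-\frac1q\Big)b_\Delta\;\le\;\frac{\Delta\rho}{r}\;\le\; qb_\Sigma-\Big(\frac2q-q\Big)b_\Delta . \tag{3.11}
$$
Since $q^2<2$ and $2q-1/q\le1+3\eta$, this proves (3.2).

In a tachyon-free sector, taking $h$ large along $e_4$ and along $e_3$ shows that $D_0+D_\Sigma\pm D_\Delta\succeq0$. The product (3.5) of two positive semidefinite matrices is nonnegative. Hence $2b_\Delta\le b_0+b_\Sigma\le1+b_\Sigma$, and the left side of (3.11) is at least
$$
-\frac12\Big(2q-\frac1q\Big)+\Big(\frac3{2q}-q\Big)b_\Sigma\ge-\frac{1+3\eta}2 ,
$$
because $q^2<3/2$. This completes part 1.

**Models that reach the bounds.** Take $n$ inert doublets $\Phi_i$ with common mass parameter $m$ and no self-couplings. Consider the two portals
$$
V_+=c\sum_{i=1}^n|H^\dagger\Phi_i|^2,\qquad V_-=\frac c2\sum_{i=0}^n|H^\dagger\Phi_{i+1}+\tilde H^\dagger\Phi_i|^2,\qquad c=8\pi\sqrt{\zeta/n}. \tag{3.12}
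$$
In $V_+$ all hypercharges are $1/2$. In $V_-$ the field $\Phi_i$ has hypercharge $i-1/2$, and $\Phi_0=\Phi_{n+1}=0$. Both potentials are sums of squares, hence stable and tachyon-free. For $n\ge2$ the lightest inert mass is $m$.

In both models $D_0=\frac14cv^2\mathbb 1$, so $\|D_0\|=4\pi v^2\sqrt\zeta$. The triplet parts are:

- for $V_+$, $\|D_\Sigma\|=\|D_0\|$ and $D_\Delta=0$;
- for $V_-$, $D_\Sigma=0$ and $\|D_\Delta\|^2=(1-1/n)\|D_0\|^2$.

On the $hh$ and $\phi\phi$ states, the nonzero part of $\lambda$ reduces to blocks $\left(\begin{smallmatrix}\ell&\beta\\ \beta&0\end{smallmatrix}\right)$, with $0\le\ell\le12\lambda_H$ and $\beta^2\le(16\pi)^2\zeta$. Since $\beta^2\le16\pi(16\pi-\ell)$, these blocks obey (2.1). On the $h\phi$ states, $\lambda$ is block tridiagonal in $i$ with entries of order $c$, so its norm tends to zero. Thus (2.1) holds for large $n$.

As $n\to\infty$ all inert masses tend to $m$, and (3.7) becomes an equality. Then $\Delta\rho/r\to b_\Sigma-b_\Delta$, which is $\zeta$ for $V_+$ and $-\zeta/2$ for $V_-$. This proves part 2.

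For $V_+$, the largest $h\phi$ eigenvalue is $4c$, as follows from the formulae of Ref. [6]. Four doublets therefore suffice to approach $\zeta r$ when $m$ is large.

**Trilinear portals.** Condition (2.1) does not restrict $\mu$, so a different argument is needed. Take $X$ as in (2.4) and expand along the line $h=ve_4+tXe_4$:
$$
M^2(h)=M^2+tB+t^2C,\qquad\|C\|\le8\pi .
$$
The coefficient of $t^2$ in $(x+M^2(h))^{-1}$ is
$$
G_2=-G^{1/2}(\tilde C-\tilde B^2)G^{1/2},\qquad\tilde B=G^{1/2}BG^{1/2},\quad\tilde C=G^{1/2}CG^{1/2}.
$$
Differentiating twice along the gauge orbit $h=v(\cos\omega\,e_4+\sin\omega\,Xe_4)$ gives
$$
[X,[X,G]]=2v^2G_2-v\,\partial G/\partial h_4 .
$$
The last term is neutral. Using (2.4) and (2.5) at $\theta=\pi/4$ and $\theta=\pi/2$, respectively, we find
$$
R(G)\le4v^4\|G_2\|^2_{\theta=\pi/4},\qquad-R(G)\le2v^4\|G_2\|^2_{\theta=\pi/2}. \tag{3.13}
$$

Work in an orthonormal eigenbasis of $\tilde B$, with eigenvalues $\nu_i$. Put $p_i=xG_{ii}\in(0,1)$ and $\gamma=1/(x+m^2)$. In a tachyon-free sector, the diagonal entries of $G^{1/2}M^2(h)G^{1/2}$ obey
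$$
1-p_i+t\nu_i+t^2\tilde C_{ii}\ge0\quad\text{for all }t.
$$
Hence $\nu_i^2\le4(1-p_i)\tilde C_{ii}$, and
$$
\|\tilde C-\tilde B^2\|^2-\|\tilde C\|^2=\sum_i\nu_i^2(\nu_i^2-2\tilde C_{ii})\le8\sum_{p_i<1/2}(1-p_i)(1-2p_i)\,\tilde C_{ii}^2 .
$$
The Cauchy–Schwarz inequality gives $\tilde C_{ii}^2\le(p_i/x)(G^{1/2}C^2G^{1/2})_{ii}$. Also $p(1-p)(1-2p)\le1/(6\sqrt3)$ on $[0,1]$. Therefore
$$
\|G_2\|^2\le\gamma^2\Big(\gamma^2+\frac{4\gamma}{3\sqrt3\,x}\Big)\|C\|^2,\qquad\int_0^\infty dx\,x^2\|G_2\|^2\le\frac{\kappa\|C\|^2}{3m^2}. \tag{3.14}
$$
Eqs. (3.4), (3.13) and (3.14) give (3.3).

Finally, assume only that $V\ge0$. Let $Z\succeq0$ be the negative part of $M^2(h)$. Average $V$ over a centered Gaussian $\phi$ with covariance $Z/8\pi$. Wick's theorem and (2.1) give
$$
0\le\frac{\lambda_H}4(|h|^2-v^2)^2-\frac{\|Z\|^2}{16\pi}+\frac{\|Z\|^2}{32\pi}.
$$
On our line $|h|^2-v^2=t^2$, so $M^2(h)+c_0t^2\succeq0$ with $c_0=\sqrt{8\pi\lambda_H}$. We may thus apply (3.14) with $C+c_0\mathbb 1$ in place of $C$, which replaces $G_2$ by $G_2-c_0G^2$.

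By the triangle inequality, the bound on $(\int x^2\|G_2\|^2)^{1/2}$ grows by at most the factor
$$
1+(1+\kappa^{-1/2})\frac{c_0\sqrt N}{8\pi}<1+\frac{\sqrt N}8 .
$$
This completes the proof of Result A.

### 3.2 Case B: any number of multiplets with non-vanishing VEVs

We now impose no discrete symmetry. Let $w$ be any charge-conserving local minimum of $V$, with singlet VEVs shifted to zero. This covers the triplet models, as well as the Georgi–Machacek model and its generalizations with misaligned VEVs. CP need not be conserved.

At tree level, $|X_1w|^2=v^2$ and $|X_3w|^2=v^2/\rho$, so $R(w)=v^2(1-1/\rho)$. Let $m_0$ be the lightest physical neutral scalar mass. It is at most the observed Higgs mass, so $m_0^2<8\pi v^2/3$.

**Result B.** If $\rho>1$, put $\epsilon=1-1/\rho$ and let $m_*$ be the lightest physical singly charged mass. If $\rho<1$, put $\epsilon=2(1/\rho-1)$ and let $m_*$ be the lightest doubly charged mass. In each case such a scalar exists, and
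$$
\epsilon\,m_*^2\le\frac{8\pi}3v^2\big(1+4\sqrt\epsilon\big)-m_0^2 . \tag{3.15}
$$
This holds without any expansion in the VEVs or masses. It is optimal as $\epsilon\to0$, for both signs of $\rho-1$.

**A mass sum rule.** We use the type of argument of Ref. [17]. Write $\lambda[\xi]=\lambda_{ijkl}\xi_i\xi_j\xi_k\xi_l$, and let $\mathcal M^2$ be the scalar mass matrix.

For $\xi=e^{\omega X}w-w$, the polynomial $V(w+t\xi)-V(w)$ has double zeros at $t=0$ and $t=1$. It therefore equals $\lambda[\xi]\,t^2(1-t)^2/24$, and so $\xi^T\mathcal M^2\xi=\lambda[\xi]/12$. Since $\mathcal M^2Xw=0$, the terms of order $\omega^4$ give
$$
(X^2w)^T\mathcal M^2(X^2w)=\tfrac13\lambda[Xw]. \tag{3.16}
$$

The matrix $\mathcal M^2$ is positive semidefinite and block diagonal in $|Q|$. The vector $w$ is orthogonal to the Goldstone directions $X_kw$. It obeys $w\cdot X^2w=-|Xw|^2$, and $|w|\le v$ by (2.2). The neutral block thus contributes at least $m_0^2|Xw|^4/v^2$ to (3.16).

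**The Goldstone quartic coupling.** Let $\hat g=Xw/|Xw|$, and let $s$ be the norm of its part with $j\ge1$. We claim that
$$
\lambda[\hat g]\le8\pi\big(1+4\sqrt{2s^2}\big). \tag{3.17}
$$
If $s=1$, this follows from (2.1). Otherwise, let $e$ be the normalized doublet part of $\hat g$. The span of $e$ and the $X_ke$ is a single doublet. On it the quartic potential has the SM form, with coupling at most $4\pi/3$. Hence $\lambda[e]\le8\pi$.

The unit two-particle states $\hat g\hat g^T$ and $ee^T$ have overlap $1-s^2$. The difference of their projectors has trace norm $2\sqrt{1-(1-s^2)^2}\le2\sqrt{2s^2}$. By (2.1), $\lambda[\hat g]-\lambda[e]\le32\pi\sqrt{2s^2}$, which proves (3.17).

**The charged blocks.** For each sign of $\rho-1$ we find a number $z\ge\epsilon$ such that
$$
z\,m_*^2+m_0^2\le\tfrac13v^2\lambda[\hat g],\qquad2s^2\le2z-\epsilon . \tag{3.18}
$$

- For $\rho>1$, choose $\tan^2\theta=1/\rho$. Then $|Xw|^2=2v^2/(1+\rho)$ and $\sin^22\theta/|Xw|^4=\rho/v^4$. By (2.5), the part of $u_1$ orthogonal to the Goldstone directions has squared norm
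$$
R+\sigma_1-R^2/v^2=\epsilon v^2/\rho+\sigma_1>0 .
$$
A physical singly charged scalar therefore exists, and (3.16) gives the first inequality with $z=\epsilon+\rho\sigma_1/v^2$. Doublets do not contribute to $R$, and $2a-1\ge1$ for $j\ge1$. Hence
$$
2v^2s^2=\sum_{j\ge1}(2a+4\rho y^2)|w_{jy}|^2\le R+(1+\rho)\sigma_1\le v^2(2z-\epsilon).
$$

- For $\rho<1$, choose $\theta=\pi/2$. By (2.5), $|u_2|^2=\epsilon v^2+\sigma_2>0$. A doubly charged scalar therefore exists, and the first inequality holds with $z=\epsilon+\sigma_2/v^2$. For $j\ge1$ we have $a^2-2a+y^2\ge0$. This is clear for $a\ge2$, and is checked directly for the remaining cases $(j,y)=(1,1)$ and $(\frac32,\frac32)$. Hence
$$
v^2s^2=\sum_{j\ge1}2a|w_{jy}|^2\le-R+\sigma_2=v^2(z-\epsilon/2).
$$

Now combine (3.17) and (3.18), and use $\epsilon(2z-\epsilon)\le z^2$:
$$
m_*^2\le\frac{8\pi v^2/3-m_0^2}{z}+\frac{32\pi v^2}{3\sqrt\epsilon}.
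$$
Since $z\ge\epsilon$, this proves (3.15).

**Models that reach the bound.** Add a real triplet $\Sigma^k$, or a complex triplet written as a symmetric matrix $\Delta_{\alpha\beta}$, with
$$
V_\Sigma=\lambda_0\big(H^\dagger H-\tfrac12v_H^2\big)^2+\tfrac12\sum_k\big(M\Sigma^k-\sqrt2f\,H^\dagger\sigma^kH\big)^2,
$$
$$
V_\Delta=\lambda_0\big(H^\dagger H-\tfrac12v_H^2\big)^2+\sum_{\alpha\beta}\big|M\Delta_{\alpha\beta}-fH_\alpha H_\beta\big|^2. \tag{3.19}
$$
The only quartic term is $(\lambda_0+f^2)(H^\dagger H)^2$, so (2.1) allows $f^2=4\pi/3-\lambda_0$. Both potentials vanish at their global minimum, where $\epsilon=2f^2v_H^4/(M^2v^2)$. The first model has $\rho>1$ and the second has $\rho<1$.

As $M\to\infty$, we have $v_H\to v$, $m_*/M\to1$ and $m_0^2\to2\lambda_0v^2$. Thus $\epsilon m_*^2\to8\pi v^2/3-m_0^2$, which proves optimality.

## 4 The $W$ mass and the scale of the new scalars

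In the oblique approximation [18] used in Ref. [4], with $s_W^2=0.223$ and $\alpha=1/128$,
$$
\delta m_W\simeq\big(56.4\,\Delta\rho-0.283\,S+0.352\,U\big)\ {\rm GeV}. \tag{4.1}
$$
For Case A with $\mu=0$, we can also bound $S$ and $U$. In the mass basis, the standard one-loop expressions [7, 9], defined by slopes at zero momentum, are
$$
6\pi S=-\sum_{ij}(t_3)_{ij}y_{ji}L_{ij},\qquad6\pi U=\sum_{ij}\big(|(t_1)_{ij}|^2-|(t_3)_{ij}|^2\big)L_{ij},
$$
where $L_{ij}=6\int_0^1dz\,z(1-z)\ln[zm_i^2+(1-z)m_j^2]$.

Write $L_{ij}=\frac12(\ln m_i^2+\ln m_j^2)+g_{ij}$. Concavity of the logarithm gives
$$
0\le g_{ij}\le\ln\cosh\ln\frac{m_i}{m_j}\le\frac{(m_i^2-m_j^2)^2}{8m^4}.
$$
By (3.8) and (3.10), $\Gamma_k\equiv\sum|(t_k)_{ij}|^2g_{ij}$ therefore lies in $[0,\eta^2/12]$. Since $Q$ commutes with $M^2$,
$$
6\pi S=-{\rm Tr}(t_3y\ln M^2)+\Gamma_3,\qquad6\pi U={\rm Tr}\big[(t_1^2-t_3^2)\ln M^2\big]+\Gamma_1-\Gamma_3 .
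$$

With $\bar G=(x+\bar M^2)^{-1}$, the resolvent identity gives
$$
\ln M^2=\ln\bar M^2+\int_0^\infty\!dx\,\bar GD\bar G-\int_0^\infty\!dx\,\bar GDGD\bar G .
$$
The first term is a singlet and drops out of both traces. The second has isospin one, so it drops out of $U$. Only its $D_\Sigma$ part enters $S$, and that part has norm at most $\eta/\sqrt3$. The third term has trace norm at most $\eta^2/2$.

Put $\tau^2=\|t_3y\|^2=\frac23\sum y^2j(j+1)(2j+1)$, summed over complex multiplets. Each nonzero eigenvalue of $|t_3y|$ occurs at least four times, so none exceeds $\tau/2$. The eigenvalues of $t_1^2-t_3^2$ have modulus at most $j_{\max}^2$. We obtain
$$
|S|\le\frac1{6\pi}\Big[\tau\Big(\frac\eta{\sqrt3}+\frac{\eta^2}4\Big)+\frac{\eta^2}{12}\Big],\qquad|U|\le\frac{(6j_{\max}^2+1)\,\eta^2}{72\pi}. \tag{4.2}
$$

Table 1 evaluates Results A and B. Its first numerical column attributes the central CDF shift to $T$ alone and serves only as a benchmark. The other two lie within the range that present data allow.

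| | $\Delta\rho=1.36\times10^{-3}$ | $\Delta\rho=10^{-4}$ | $\Delta\rho=-10^{-4}$ |
|---|---|---|---|
| Case A, $\mu=0$: limit | 4.02 | 14.3 | 14.4 |
| Case A, $\mu=0$, tachyon-free: limit | 4.02 | 14.3 | 10.3 |
| Reached by (3.12) as $n\to\infty$ | 3.79 | 14.0 | 9.9 |
| Case A, any $\mu$, tachyon-free: limit | 11.4 | 41.8 | 29.6 |
| Case B: limit | 20.5 | 71.6 | 51.1 |
| Reached by (3.19), to leading order | 19.0 | 70.2 | 49.6 |

*Table 1. Masses in TeV of the lightest inert scalar (Case A) and of the charged scalar of Result B (Case B, with $m_0=125$ GeV).*

We draw three further consequences.

- **Including $S$ and $U$.** Take any inert sector with $\mu=0$, $j_{\max}\le4$ and $\tau\le11$. This allows all four inert complex multiplets of Ref. [4] at once, with every quartic portal between them. At $m=4.3$ TeV, the three terms of (4.1) are at most 66.1, 7.1 and 0.8 MeV, and they decrease with $m$. The central CDF value therefore requires $m<4.3$ TeV.

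- **A charged state in Case A.** The lightest inert scalar may be neutral. However, every nonzero entry of $[X_1,D]$ involves a charged state, of mass at least $m_{\rm ch}$. For such an entry the $z$ integral in (3.6) is at most $1/2m_{\rm ch}^2$. For $\mu=0$, Eq. (3.9) then gives $\Delta\rho\le2v^2/m_{\rm ch}^2$.

- **Comparison with earlier limits.** At $\Delta\rho=0.84\times10^{-3}$, Ref. [10] found about 100 TeV for the real triplet, from perturbativity of its trilinear coupling. Eq. (3.15) gives less than 26 TeV for every scalar sector that obeys (2.1). In Case A, individual models can have limits below those in Table 1, as in Ref. [4]. The models (3.12) show that such lower limits do not extend to general inert sectors.

## 5 Conclusions

We have replaced the model-by-model mass limits on custodial symmetry violation by bounds that hold for arbitrary scalar multiplets. At tree level, the sign of $\rho-1$ determines whether a singly or a doubly charged scalar must appear, and (3.15) gives an asymptotically optimal limit on its mass. At one loop, heavy tachyon-free inert sectors with quartic portals satisfy
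$$
-\frac16\le\frac{m^2\Delta\rho}{v^2}\le\frac13 ,
$$
up to the corrections in (3.2). Explicit models reach about 97% of either end. The upper end needs no assumption beyond unitarity.

The two mechanisms were treated separately, each at its leading order, so we have not bounded loop corrections in models with additional VEVs. Optimality refers to the criterion (2.1). Stricter perturbativity requirements, including those on the gauge couplings, can only lower the attainable masses. We do not claim that the constants in (3.3) are optimal, and the best bound in the presence of trilinear portals remains open.
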